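\documentclass[10pt,a4paper,reqno]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\ip}{\mathbin{\lrcorner}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Lie}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\TT}{\mathcal T}
\newcommand{\UU}{\mathcal U}
\newcommand{\XX}{\mathcal X}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Coupled flows in $G_2$ geometry without deformation spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
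\maketitle

\begin{abstract}
Dwivedi and Pindiprolu corrected the coupling of the $G_2$ Laplacian flow
with mean curvature flow so that it preserves coassociative submanifolds,
and proved existence and uniqueness for the corrected system. We give a
shorter proof which does not construct the family of nearby coassociatives.
With an exact two-form as a Lagrange multiplier, the motion of the
submanifold becomes an ordinary differential equation in one H\"older space.
The pullback of the three-form is a first integral, and its vanishing forces
the solution to be smooth. The same equation gives their global convergence
theorem.

We also reprove their preservation and stability theorems for $G_2$
instantons, without constructing the family of nearby instantons.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

When a geometric structure evolves, so do the equations for its special
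submanifolds and connections. One can ask for a motion of these objects which
keeps them special. The model is Smoczyk's theorem that mean curvature flow
preserves Lagrangians in a K\"ahler--Einstein manifold \cite{Sm}. Lotay and
Pacini \cite{LP} developed coupled versions of this result and raised the
corresponding question in $G_2$ geometry.

A $G_2$ structure on $M^7$ is a positive three-form $\varphi$. It determines a
metric, an orientation and a four-form $\psi=*\varphi$. An embedding
$i:C^4\to M$ is \emph{coassociative} if $i^*\varphi=0$, and a connection $A$
is an \emph{instanton} if $F_A\wedge\psi=0$. Dwivedi and Pindiprolu \cite{DP}
showed that the Laplacian flow coupled to mean curvature flow can destroy the
first condition. They repaired this with a nonlocal correction, and did the
same for instantons and Yang--Mills flow. They report that Lotay has
independently obtained similar results for coassociatives.

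Our main purpose is to simplify the proof of the first main theorem of
\cite{DP}, which is Theorem~\ref{thm:main} below. We then prove the other four
theorems stated in the introduction of \cite{DP}. Throughout, $M$ and $C$ are
compact without boundary, data and solutions are smooth, and $0<\alpha<1$ is
fixed. A family \emph{decays exponentially} if, for some $\gamma>0$, each of
its $C^k$ norms is $O(e^{-\gamma t})$. Exponential convergence is meant in the
same sense.

\subsection{Coupling with coassociatives}

A \emph{pair} $(\varphi,i)$ consists of a closed $G_2$ structure and an
embedding $i:C\to M$. Let $\nu$ be the normal bundle, $H$ the mean curvature
vector, and $\tau=d^*\varphi$ the torsion. Put
\[
 \theta=i^*\tau,\qquad JV=i^*(V\ip\varphi),\qquad
 D=d\circ J:\Gamma(\nu)\to d\Omega^2(C).
\]
For an exact three-form $q$, let $Rq$ be the solution of $DV=q$ of least $L^2$
norm. The correction of \cite{DP} is
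\begin{equation}\label{eq:W}
 W=-R(d\theta+DH),\qquad X=EW.
\end{equation}
Here $E$ extends a normal field to $M$ by parallel transport along normal
geodesics and multiplication by $\kappa(\operatorname{dist}^2/r^2)$. The
cutoff $\kappa$, equal to $1$ near $0$ and supported in $[0,1)$, is fixed. So
is $r$, which is smaller than the tubular radius of the initial or reference
pair. By Lemma~\ref{lem:R}, $R$ and $E$ are defined near that pair. The
corrected system is
\begin{equation}\label{eq:system}
 \partial_t\varphi=\Delta_\varphi\varphi+\Lie_X\varphi,\qquad d\varphi=0,
 \qquad \partial_ti=H.
\end{equation}
On $C$ we write $\pi_-=\frac12(1-*)$, and $G_C$ for the Green operator.

\begin{theorem}[{\cite[Theorem 1.1]{DP}}]\label{thm:main}
From every coassociative pair $(\varphi_0,i_0)$, the system \eqref{eq:system}
has a unique solution for a short time. Every solution with these initial data
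satisfies $i_t^*\varphi_t=0$ and $[\varphi_t]=[\varphi_0]$ for as long as $R$
and $E$ are defined. At a coassociative pair,
\begin{equation}\label{eq:Wformula}
 W=-2J^{-1}\pi_-d^*G_C\,d(*\theta).
\end{equation}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.3]{DP}}]\label{thm:global}
Let $(\bar\varphi,\bar\imath)$ be a coassociative pair with $\bar\varphi$
torsion-free. If a coassociative pair $(\varphi_0,i_0)$ is sufficiently close
to it in $C^{5,\alpha}$ and $[\varphi_0]=[\bar\varphi]$, then
\eqref{eq:system} has a unique global solution from $(\varphi_0,i_0)$. It
converges exponentially to a coassociative pair whose $G_2$ structure lies in
$\mathrm{Diff}_0(M)\cdot\bar\varphi$.
\end{theorem}

\subsection{Coupling with instantons}

Let $P\to M$ be a principal bundle with compact structure group, and fix an
invariant inner product on the Lie algebra. Fix the orientation of $M$. For a
closed positive four-form $\psi$ and a connection $A$, define
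\[
 \chi=*(F_A\wedge\psi),\qquad \PP a=*(d_Aa\wedge\psi),\qquad
 \DD(f,a)=(d_A^*a,\ d_Af+\PP a),
\]
where $f\in\Omega^0(\ad P)$ and $a\in\Omega^1(\ad P)$. We add subscripts
$A,\psi$ when needed. An instanton is \emph{acyclic} if $\DD$ is invertible
\cite{Wa}. Given a family $\psi_t$ of closed positive forms, put
$Q=\partial_t\psi$ and $\varphi=*\psi$. The corrected Yang--Mills flow of
\cite{DP} is
\begin{equation}\label{eq:YM}
 \partial_tA=-d_A^*F_A+*(F_A\wedge d\varphi)+\UU,\qquad
 (f,\UU)=-\DD^{-1}\bigl(0,*(F_A\wedge Q)\bigr).
\end{equation}
For a constant family we set $\UU=0$.

\begin{theorem}[{\cite[Theorem 1.5]{DP}}]\label{thm:transport}
If $A_0$ is an acyclic $\psi_0$-instanton, then \eqref{eq:YM} has a unique
solution from $A_0$ for a short time. For as long as $\DD$ is invertible,
every solution from $A_0$ satisfies
\[
 F_A\wedge\psi=0,\qquad f=0,\qquad d_A^*\partial_tA=0,\qquad
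 \PP\,\partial_tA=-*(F_A\wedge Q).
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.6]{DP}}]\label{thm:static}
Let $\psi_t=\psi_\star$ be constant, and let $A_\star$ be an acyclic
instanton. From every connection sufficiently close to $A_\star$ in
$C^{2,\alpha}$, equation \eqref{eq:YM} has a unique global solution. It
converges exponentially to a gauge transform of $A_\star$.
\end{theorem}

The last theorem uses Grigorian's modified coflow \cite{Gr} with parameter
zero:
\begin{equation}\label{eq:coflow}
 \partial_t\psi=\Delta_\psi\psi-2d\bigl((\tr\mathsf T)\varphi\bigr),\qquad
 d\psi=0,\qquad \tr\mathsf T=\tfrac14\langle d\varphi,\psi\rangle.
\end{equation}

\begin{theorem}[{\cite[Theorem 1.8]{DP}}]\label{thm:coflow}
Let $\bar\psi$ be torsion-free, with an acyclic instanton $A_\star$. Suppose
that $\psi_0\in[\bar\psi]$ and that
$\|\psi_0-\bar\psi\|_{C^{5,\alpha}}+\|A_0-A_\star\|_{C^{2,\alpha}}$ is
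sufficiently small. Then \eqref{eq:YM}--\eqref{eq:coflow} has a unique global
solution from $(\psi_0,A_0)$, along which $\DD$ is invertible. It converges
exponentially to a torsion-free structure with an acyclic instanton. If $A_0$
is an instanton, so is every $A_t$.
\end{theorem}

The proofs in \cite{DP} use $C^{N,\alpha}$ smallness with $N\geq14$ in
Theorem~\ref{thm:global} and $N\geq18$ in Theorem~\ref{thm:coflow}, and
measure connections in $H^s$ with $s\geq8$. Since $H^8(M)\subset
C^{2,\alpha}(M)$, the statements above contain the original ones.

\subsection{Strategy of proofs}

\noindent\textbf{Preservation and existence.}
As in \cite{DP}, a diffeomorphism reduces \eqref{eq:system} to moving a
coassociative with velocity $H+W$ along an ordinary Laplacian flow. To produce
this motion, \cite[Lemmas 3.4 and 3.9]{DP} develops the perturbation theory of
$R$ and $\ker D$ and builds the family of nearby coassociatives, following
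\cite{McL,KL}. It then shows that this family is smooth by applying the
implicit function theorem at every order, and selects a path in it. We replace
these steps by three observations.
\begin{enumerate}
\item Near a coassociative pair, $J\nu$ is still the bundle of anti-self-dual
forms of \emph{some} metric on $C$. Hodge theory therefore gives $R$ with no
perturbation argument.
\item The velocity $H+W$ is characterized by a linear system
\eqref{eq:multiplier} with an exact two-form as multiplier. This system is
invertible whatever the value of $b_2^-(C)$, and on graphs it loses no
derivatives. So Picard's theorem applies in $C^{2,\alpha}$.
\item The solution is coassociative, and hence has prescribed mean curvature.
Scalar Schauder estimates make it smooth.
\end{enumerate}
For instantons we solve $\partial_tA=\UU$ directly. This equation is used in
\cite{DP} for uniqueness, but it also gives existence.

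\medskip\noindent\textbf{Long-time behavior.}
The system in (2) is linear in $\tau$. Its solution therefore exists while
$\int\|\tau\|_{C^3}\,dt$ is small, and one proposition serves for both
Theorems~\ref{thm:main} and~\ref{thm:global}. A single contraction lemma
handles the two ambient flows and the connection flow. For
Theorem~\ref{thm:coflow} we first move the limit of the coflow back to
$\bar\psi$. The connection can then be compared with the fixed instanton
$A_\star$, in place of the moving instanton of \cite{DP}.

\medskip\noindent\textbf{Earlier ideas.}
We keep from \cite{DP} the formula for $R$ at a coassociative, the change of
gauge, and the energy arguments for connections, and we include their proofs.
The mean curvature identity goes back to \cite{BM,PR}. Integrating a
differentiated constraint is Moser's method \cite{Mo}. Treating a constrained
evolution as an ordinary differential equation in a Banach space, and
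recovering smoothness afterwards, follows Ebin and Marsden \cite{EM}. Our
multiplier plays the part of their pressure. The contraction lemma is the
usual proof of linearized stability \cite[Chapter 9]{Lu}, a principle applied
to Ricci flow in \cite{GIK}. Stability of the ambient flows is due to Lotay
and Wei \cite{LW} and to Bedulli and Vezzoni \cite{BV}, with refinements in
\cite{DP,LL}. We prove the version that we need.

\medskip\noindent\textbf{Organization of the paper.}
Section~\ref{sec:basics} lists conventions and quoted results.
Theorem~\ref{thm:main} is proved in Sections~\ref{sec:correction}
and~\ref{sec:existence}, and Theorem~\ref{thm:global} in
Section~\ref{sec:long}. Section~\ref{sec:instantons} treats connections.

\section{Basics on \texorpdfstring{$G_2$}{G2} structures}\label{sec:basics}

Our signs are those of \cite{Ka,DP}. Every two-form $\beta$ satisfies
\begin{equation}\label{eq:algebra}
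 *\beta=\varphi\wedge\beta+*(\beta\wedge\psi)\wedge\psi.
\end{equation}
If $d\varphi=0$, then $d\psi=-\tau\wedge\varphi$ and
$\Delta_\varphi\varphi=d\tau$. The form $\psi$ has comass one, and a
coassociative is oriented so that $i^*\psi$ is its volume form \cite{HL}. At a
coassociative, $J$ kills tangent vectors and maps $\nu$ onto $\Lambda^2_-T^*C$
with $|JV|^2=2|V|^2$. For any family of pairs, Cartan's formula gives
\begin{equation}\label{eq:cartan}
 \partial_t(i^*\varphi)=i^*\partial_t\varphi+dJ(\partial_ti).
\end{equation}

The Laplacian flow and \eqref{eq:coflow} are both equations for a closed
positive form $\omega$:
\begin{equation}\label{eq:ambient}
 \partial_t\omega=d\TT(\omega),\qquad \TT(\varphi)=\tau,\qquad
 \TT(\psi)=d^*\psi-2(\tr\mathsf T)\varphi.
\end{equation}
We quote two facts about them, both also used in \cite{DP}. They are due to
Bryant and Xu \cite{BX} for $\varphi$ and to Grigorian \cite{Gr} for $\psi$.
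See \cite[Section 3]{BV} for this formulation, including parameter zero.
\begin{itemize}
\item[(A)] From any closed positive form, \eqref{eq:ambient} has a unique
solution for a short time.
\item[(B)] Let $\bar\omega$ be torsion-free, with Levi-Civita connection
$\bar\nabla$ and Hodge Laplacian $\bar\Delta$. There is a vector field
$Y(\omega)$, linear in $\bar\nabla\omega$ with coefficients that are smooth
pointwise functions of $\omega$, such that the linearization of
$d\TT(\omega)+\Lie_{Y(\omega)}\omega$ at $\bar\omega$ equals $-\bar\Delta$ on
exact forms.
\end{itemize}
Theorem~\ref{thm:main} needs only (A) for $\varphi$. We use Hodge theory and
linear Schauder theory freely. We also use that composition on the left with a
smooth function is a smooth map of $C^{k,\alpha}$. A dot denotes $\partial_t$,
and $K$ is a constant which may change from line to line.

\section{The first coupled system: coassociatives}

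\subsection{Correction and preservation}\label{sec:correction}

Let $\EE^p$ be the Banach space of exact $p$-forms on $C$ of class
$C^{1,\alpha}$. Given a metric and an orientation on $C$, let $\HH^-$ be the
space of closed anti-self-dual forms. These are harmonic, so $\HH^-$ has
finite dimension.

\begin{lemma}\label{lem:hodge}
The following hold for any metric and orientation on $C$. In (a) and (b) the
forms may be smooth or $C^{1,\alpha}$.
\begin{itemize}
\item[(a)] If $q$ is an exact three-form, then $\beta=2\pi_-d^*G_Cq$ satisfies
$d\beta=q$ and $\beta\perp\HH^-$.
\item[(b)] The map $\pi_-$ is a bijection from exact two-forms to
anti-self-dual forms orthogonal to $\HH^-$.
\item[(c)] The map $(\beta,\lambda)\mapsto(d\beta,\ \beta-\pi_-\lambda)$ is an
isomorphism
$C^{2,\alpha}(\Lambda^2_-)\times\EE^2\to\EE^3\times C^{1,\alpha}(\Lambda^2_-)$.
\end{itemize}
\end{lemma}

\begin{proof}
The star interchanges exact and coexact two-forms. For (a), the form
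$\eta=d^*G_Cq$ is coexact, $d\eta=q$, and $\beta=\eta-*\eta$.

For (b), let $\lambda$ be exact. Then $\pi_-\lambda\perp\HH^-$. If
$\pi_-\lambda=0$, then $\lambda=*\lambda$ is also coexact, so it vanishes.
Conversely, an anti-self-dual form orthogonal to $\HH^-$ has Hodge
decomposition $\lambda-*\lambda=\pi_-(2\lambda)$ with $\lambda$ exact.

By (b), a preimage of $(q,b)$ in (c) amounts to a form $\beta$ with $d\beta=q$
and $\beta-b\perp\HH^-$. By (a) there is exactly one, namely
$2\pi_-d^*G_Cq$ plus the harmonic part of $b$. It is of class $C^{2,\alpha}$.
\end{proof}

Call a pair \emph{admissible} if $JV\wedge JV\neq0$ for every nonzero normal
vector $V$, and the normal exponential map embeds the closed disc bundle of
radius $r$. This condition is $C^2$ open and invariant under diffeomorphisms.
It holds at every coassociative pair of tubular radius greater than $r$.

\begin{lemma}\label{lem:R}
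The operators $R$ and $E$ are defined at every admissible pair.
\end{lemma}

\begin{proof}
This is clear for $E$. Orient $C$ so that the wedge product is negative
definite on the rank three bundle $J\nu$. Any such subbundle of
$\Lambda^2T^*C$ is $\Lambda^2_-$ for a unique conformal structure
\cite[Section 1.1.5]{DK}. Apply Lemma~\ref{lem:hodge}(a) to a metric in that
class. It shows that $D$ is onto the exact three-forms. Its kernel
$J^{-1}\HH^-$ has finite dimension, so $DV=q$ has exactly one solution
orthogonal to $\ker D$, and this is $Rq$.
\end{proof}

From now on $C$ carries the induced metric.

\begin{lemma}\label{lem:velocity}
At a coassociative pair, even with $i$ only of class $C^2$,
\begin{equation}\label{eq:H}
 H=-J^*\theta,\qquad\text{equivalently}\qquad JH=-2\pi_-\theta,
\end{equation}
where $J^*$ is the pointwise adjoint. If $i$ is smooth, then
\eqref{eq:Wformula} holds, and a smooth field $V$ along $i$ has normal part
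$H+W$ if and only if
\begin{equation}\label{eq:multiplier}
 d(JV+\theta)=0,\qquad \pi_-(JV+2\theta-\lambda)=0
 \qquad\text{for some }\lambda\in\EE^2.
\end{equation}
\end{lemma}

\begin{proof}
The functional $\operatorname{Vol}(i)-\int_Ci^*\psi$ is nonnegative and
vanishes at a coassociative. Its first variation is therefore zero. For every
vector field $V$ on $M$ this gives
\[
 \int_C\langle H,V\rangle=-\int_Ci^*(V\ip d\psi)=\int_C\theta\wedge JV
 =-\int_C\langle\theta,JV\rangle.
\]
This proves \eqref{eq:H}, since $JJ^*=2\pi_-$. Hence
$d\theta+DH=d(*\theta)$. As $J$ is a constant multiple of an isometry on
$\nu$, Lemma~\ref{lem:hodge}(a) gives $R=2J^{-1}\pi_-d^*G_C$, and
\eqref{eq:Wformula} follows.

Put $U=V^\perp-H$, so that $JU=\pi_-(JV+2\theta)$. The first equation in
\eqref{eq:multiplier} says that $DU=-(d\theta+DH)$. By
Lemma~\ref{lem:hodge}(b), the second says that $U\perp\ker D$. Together they
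say that $U=W$.
\end{proof}

A \emph{lift} of a Laplacian flow $\tilde\varphi_t$ is a smooth family of
$\tilde\varphi_t$-coassociative embeddings $j_t$ with $\partial_tj=H+W$.

\begin{lemma}\label{lem:gauge}
A solution of \eqref{eq:system} from a coassociative pair remains
coassociative, and $[\varphi_t]$ is constant. While $E$ is defined, such
solutions correspond bijectively to lifted Laplacian flows
$(\tilde\varphi_t,j_t)$ with the same initial data, by
\begin{equation}\label{eq:reconstruct}
 (\varphi_t,i_t)=(\Phi_t^*\tilde\varphi_t,\ \Phi_t^{-1}\circ j_t),\qquad
 \Phi_t=\text{the flow of }X_{\tilde\varphi_t,j_t}.
\end{equation}
\end{lemma}

\begin{proof}
The form $\dot\varphi=d(\tau+X\ip\varphi)$ is exact. By \eqref{eq:cartan} and
\eqref{eq:W}, $\partial_t(i^*\varphi)=d\theta+DW+DH=0$.

Along any smooth family of coassociative pairs, $X$ is smooth in space and
time. This follows from \eqref{eq:Wformula}, because the Green operator varies
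smoothly with the metric. Moreover $\Delta_\varphi\varphi$, $H$ and $X$ are
natural under diffeomorphisms. Differentiating \eqref{eq:reconstruct}
therefore gives $\dot\varphi=\Delta_\varphi\varphi+\Lie_X\varphi$ and
$\partial_ti=(H+W)-W$. Also $\Phi_t^{-1}$ is the flow of
$-\Phi_t^*X_{\tilde\varphi,j}=-X_{\varphi,i}$. Starting from a solution of
\eqref{eq:system} and using the flow of $-X_{\varphi,i}$ thus gives the
inverse construction.
\end{proof}

\subsection{Existence from a coassociative}\label{sec:existence}

Fix a coassociative pair $(\bar\varphi,\bar\imath)$. Identify a tubular
neighborhood of its image with a neighborhood of zero in its normal bundle
$N$. Small sections $u$ of $N$ are then embeddings of $C$, which we call
graphs.

\begin{proposition}\label{prop:lift}
There is $c>0$ such that the following holds for all small $\rho>0$. Let
$\varphi_t$, $0\leq t<T\leq\infty$, be a Laplacian flow with
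$\|\varphi_t-\bar\varphi\|_{C^3}<\rho$. Let $u_0$ be a smooth
$\varphi_0$-coassociative graph with
\begin{equation}\label{eq:length}
 \ell:=\|u_0\|_{C^{2,\alpha}}+c\int_0^T\|\tau_t\|_{C^3}\,dt<\rho.
\end{equation}
Then every reparametrization of $u_0$ is the initial value of a unique lift on
$[0,T)$. It consists of reparametrized graphs $u_t$ with
$\|u_t\|_{C^{2,\alpha}}\leq\ell$.
\end{proposition}

\begin{proof}
\emph{Step 1: the ordinary differential equation.}
Regard $v\in\Gamma(N)$ as a vertical vector field which is constant on the
fibres. Put $J_uv=u^*(v\ip\varphi)$. For a two-form $\beta$ on $C$, let
$\Pi_u\beta$ be the section $w\mapsto\beta\wedge J_uw$ of
$N^*\otimes\Lambda^4T^*C$. Define
\begin{gather*}
 \cA_{\varphi,u}:C^{2,\alpha}(N)\times\EE^2\longrightarrow
 \EE^3\times C^{1,\alpha}(N^*\otimes\Lambda^4T^*C),\\
 \cA_{\varphi,u}(v,\lambda)=\bigl(dJ_uv,\ \Pi_u(J_uv-\lambda)\bigr).
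\end{gather*}
The key point is that $dJ_uv=\frac{d}{ds}\big|_{s=0}(u+sv)^*\varphi$ contains
no second derivatives of $u$. All coefficients of $\cA_{\varphi,u}$ are smooth
functions of $x$, $u(x)$, $du(x)$ and the one-jet of $\varphi$ at $u(x)$. So
$\cA_{\varphi,u}$ does act between these spaces. It is norm continuous in
$(\varphi,u)\in C^3\times C^{2,\alpha}$, and $\cA_{\varphi_t,u}$ is smooth in
$(t,u)$.

If $u$ is coassociative, then $J_uN=\Lambda^2_-$, so $\Pi_u$ is $\pi_-$
followed by a bundle isomorphism. In particular $\cA_{\bar\varphi,0}$ is
invertible by Lemma~\ref{lem:hodge}(c). For small $\rho$, the operators
$\cA_{\varphi_t,u}$ with $\|u\|_{C^{2,\alpha}}<\rho$ therefore have uniformly
bounded inverses. Hence
\begin{equation}\label{eq:ode}
 \cA_{\varphi_t,u}(\dot u,\lambda)=-\bigl(u^*d\tau_t,\ 2\Pi_u(u^*\tau_t)\bigr)
\end{equation}
is a smooth ordinary differential equation for $u$ in this ball, and
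\begin{equation}\label{eq:speed}
 \|\dot u\|_{C^{2,\alpha}}\leq c\|\tau_t\|_{C^3}.
\end{equation}
Take the maximal solution from $u_0$. By \eqref{eq:length} and
\eqref{eq:speed}, it has finite length and stays in the closed ball of radius
$\ell$. It is therefore defined on $[0,T)$. By \eqref{eq:cartan}, the first
component of \eqref{eq:ode} says that $\partial_t(u^*\varphi)=0$. Thus every
$u_t$ is coassociative.

\emph{Step 2: smoothness.}
In local coordinates on $C$ and a trivialization of $N$, the vector $H$ is the
normal part of the vertical vector $g^{ab}\partial_a\partial_bu$ plus terms of
first order. Here $g_{ab}$ is the induced metric. Normal projection is an
isomorphism on vertical vectors, so \eqref{eq:H} takes the form
\begin{equation}\label{eq:elliptic}
 g^{ab}\partial_a\partial_bu=B.
\end{equation}
Both $g^{ab}$ and $B$ are smooth functions of $x,u,du$ and the one-jet of
$\varphi_t$ at $u(x)$. If $u_t\in C^{k,\alpha}$, they are of class
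$C^{k-1,\alpha}$. Scalar Schauder theory \cite[Chapter 6]{GT}, applied to each
component, then gives $u_t\in C^{k+1,\alpha}$. So each $C^k$ norm of $u_t$ is
bounded in terms of finitely many derivatives of $\varphi_t$.

The map $t\mapsto u_t$ is smooth into $C^{2,\alpha}$, so we may differentiate
\eqref{eq:elliptic} $m$ times in $t$. This expresses
$g^{ab}\partial_a\partial_b\partial_t^mu$ through $\partial_t^mu$, its first
spatial derivatives, and terms with fewer time derivatives of $u$. By
induction on $m$, the same argument bounds $\partial_t^mu$ in every $C^k$,
locally uniformly in $t$. Thus $u$ is smooth on $[0,T)\times C$.

\emph{Step 3: parametrization and uniqueness.}
For a smooth family of coassociative graphs, \eqref{eq:ode} is exactly
\eqref{eq:multiplier} with $V=\dot u$. So it is equivalent to
$\dot u=H+W+du(Z_t)$ for some vector field $Z_t$ on $C$. For diffeomorphisms
$p_t$ of $C$, the family $j_t=u_t\circ p_t$ is therefore a lift if and only if
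$u$ solves \eqref{eq:ode} and $\dot p=-Z_t\circ p$. Solving for $p$ gives
existence. Any lift which agrees with ours at some time is of the form
$u_t\circ p_t$ near that time. Uniqueness for the two ordinary differential
equations shows that it agrees with ours throughout.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Preservation is in Lemma~\ref{lem:gauge}, and \eqref{eq:Wformula} is in
Lemma~\ref{lem:velocity}. By (A) there is a unique Laplacian flow from
$\varphi_0$. For small $T$, Proposition~\ref{prop:lift} applies with
$(\bar\varphi,\bar\imath)=(\varphi_0,i_0)$ and $u_0=0$. It gives a unique
lift, which is admissible for a short time. Lemma~\ref{lem:gauge} turns it
into the unique solution of \eqref{eq:system}.
\end{proof}

\subsection{Long-time persistence and convergence}\label{sec:long}

To take $T=\infty$ we need decay of the ambient flow. We first record three
standard facts.

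\emph{Interpolation.} A family which is bounded in every $C^k$ and is
$O(e^{-\sigma t})$ in $C^0$ decays exponentially. Indeed
$\|h\|_{C^k}^2\leq K_k\|h\|_{C^0}\|h\|_{C^{2k}}$.

\emph{Flows.} On a compact manifold, the flow $\Phi_t$ of an exponentially
decaying vector field $Y_t$ converges exponentially, together with its
inverse, to a diffeomorphism isotopic to the identity. If
$\|Y_t\|_{C^k}\leq\delta e^{-\sigma t}$ with $k\geq1$ and $\delta$ small, then
$\Phi_t^{\pm1}$ is within $K\delta$ of the identity in $C^k$ for all
$t\leq\infty$. To see this, differentiate the flow equation in space.
Gronwall's inequality bounds $(d\Phi_t)^{-1}$ and, inductively, each
derivative of $\Phi_t$. The $C^k$ speed of $\Phi_t^{\pm1}$ is then at most
$K_k\|Y_t\|_{C^k}$ for $\Phi_t$, and the assertions for the inverse follow
from the chain rule.

\emph{Parabolic Schauder theory.} Let $\XX^k_\sigma$ be the space of sections
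over $M\times[0,\infty)$ with finite norm
\[
 \|h\|_{k,\sigma}=\sum_{j\leq k}
 \|e^{\sigma t}\nabla^jh\|_{C^{\alpha,\alpha/2}(M\times[0,\infty))}.
\]
Let $L$ be a uniformly strongly elliptic second-order operator with
coefficients in $\XX^k_0$. For $b\in\XX^k_0$ and $h_0\in C^{k+2,\alpha}$, the
equation $\dot h+Lh=b$ has a unique solution from $h_0$, and
\begin{equation}\label{eq:schauder}
 \|h\|_{k+2,0}\leq K\bigl(\|b\|_{k,0}+\|h_0\|_{C^{k+2,\alpha}}
 +\sup_t\|h_t\|_{L^2}\bigr).
\end{equation}
For $k=0$ this is the theory of \cite[Chapter VII]{LSU}, applied on time
intervals of unit length. Spatial differentiation gives the other cases.

\begin{lemma}\label{lem:contraction}
Let $L$ be a time-independent self-adjoint differential operator with
principal symbol $|\xi|^2$. Let $\mathcal Z\subset L^2$ be the closed span of
some eigensections with eigenvalues at least $2\sigma>0$. For each $k$ there
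is $K_0$ with the following property, in which all sections take values in
$\mathcal Z$. Suppose $\NN$ maps the closed $\rho$-ball of $\XX^{k+2}_\sigma$
to $\XX^k_\sigma$ with Lipschitz constant at most $1/(2K_0)$, and
\[
 \mu:=\|h_0\|_{C^{k+2,\alpha}}+\|\NN(0)\|_{k,\sigma}\leq\rho/(2K_0).
\]
Then $\dot h+Lh=\NN(h)$ has a solution from $h_0$ with
$\|h\|_{k+2,\sigma}\leq2K_0\mu$.
\end{lemma}

\begin{proof}
If $\dot h+Lh=b$, Duhamel's formula shows that $h_t\in\mathcal Z$ and
$e^{\sigma t}\|h_t\|_{L^2}\leq K(\|h_0\|_{L^2}+\|b\|_{0,\sigma})$. Applying
\eqref{eq:schauder} to $e^{\sigma t}h$ gives
$\|h\|_{k+2,\sigma}\leq K_0(\|h_0\|_{C^{k+2,\alpha}}+\|b\|_{k,\sigma})$. The
map sending $h'$ to the solution with $b=\NN(h')$ is therefore a contraction
of the closed ball of radius $2K_0\mu$.
\end{proof}

\begin{proposition}\label{prop:ambient}
Let $\bar\omega$ be torsion-free. There are $K,\sigma>0$ such that, if
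$\omega_0\in[\bar\omega]$ and
$\delta=\|\omega_0-\bar\omega\|_{C^{5,\alpha}}$ is small, then
\eqref{eq:ambient} has a global solution from $\omega_0$. It converges
exponentially to $\Phi^*\bar\omega$, where $\Phi\in\mathrm{Diff}_0(M)$ and
$\Phi^{\pm1}$ is within $K\delta$ of the identity in $C^4$. Moreover
\begin{equation}\label{eq:decay}
 \|\TT(\omega_t)\|_{C^3}+\|\dot\omega_t\|_{C^3}\leq K\delta e^{-\sigma t}.
\end{equation}
\end{proposition}

\begin{proof}
Write $\tilde\omega=\bar\omega+h$. Since $\bar\omega$ is parallel,
$\TT(\tilde\omega)+Y(\tilde\omega)\ip\tilde\omega=S(h)\bar\nabla h$ for a
smooth pointwise function $S$. By (B), for exact $h$ the equation
$\partial_t\tilde\omega=d\TT(\tilde\omega)+\Lie_{Y(\tilde\omega)}\tilde\omega$
reads
\begin{equation}\label{eq:deturck}
 \dot h+\bar\Delta h=d\bigl((S(h)-S(0))\bar\nabla h\bigr).
\end{equation}
The right side is exact and vanishes to second order at $h=0$. As a map from
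the $\rho$-ball of $\XX^5_\sigma$ to $\XX^3_\sigma$, it thus has Lipschitz
constant $O(\rho)$. Apply Lemma~\ref{lem:contraction} with $\mathcal Z$ the
closure of the exact forms and $2\sigma$ the least eigenvalue of $\bar\Delta$
on it. We get an exact solution with $\|h\|_{5,\sigma}\leq K\delta$.

In \eqref{eq:deturck}, the coefficient of $\bar\nabla^2h$ is a function of $h$
close to that of $\bar\Delta$. The other terms are functions of $h$ and
$\bar\nabla h$. So if $h\in\XX^{k+1}_0$, then \eqref{eq:schauder} gives
$h\in\XX^{k+2}_0$. Hence $h$ is smooth and bounded in every $C^k$, and it
decays exponentially by interpolation.

Let $\Phi_t$ be the flow of $-Y(\tilde\omega_t)$. This field decays
exponentially and has $C^4$ norm at most $K\delta e^{-\sigma t}$. Then
$\omega_t=\Phi_t^*\tilde\omega_t$ solves \eqref{eq:ambient}, and
$\Phi=\Phi_\infty$ has the stated properties. Finally, $\TT(\omega_t)$ and
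$\dot\omega_t$ are the pullbacks of $\TT(\tilde\omega_t)$ and
$d\TT(\tilde\omega_t)$, whose $C^3$ norms are at most $K\|h_t\|_{C^5}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Choose $\rho$ in Proposition~\ref{prop:lift} so that all pairs $(\varphi,u)$
within $\rho$ of $(\bar\varphi,0)$ in $C^3\times C^{2,\alpha}$ are admissible.
The embedding $i_0$ is a reparametrization of a small graph. By
\eqref{eq:decay}, Proposition~\ref{prop:lift} applies with $T=\infty$ to the
Laplacian flow from $\varphi_0$. This flow converges exponentially to a point
of $\mathrm{Diff}_0(M)\cdot\bar\varphi$, so $\tau$ decays exponentially.

By Step 2 of that proposition, $u_t$ is bounded in every $C^k$. The time
derivative of \eqref{eq:elliptic} is linear in $\dot u$ and
$\dot\varphi=d\tau$, with coefficients bounded in every $C^k$. Schauder
estimates and \eqref{eq:speed} give
\[
 \|\dot u\|_{C^k}\leq K_k\|\tau\|_{C^{k+1}}\qquad(k\geq2).
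\]
Thus $\dot u$ and $Z_t$ decay exponentially, and the lifted pair converges
exponentially to an admissible coassociative pair. By \eqref{eq:H}, the fields
$H$, $W=\dot u^\perp-H$ and $X=EW$ also decay exponentially. The
diffeomorphisms in \eqref{eq:reconstruct} therefore converge exponentially in
$\mathrm{Diff}_0(M)$. This proves the assertions about \eqref{eq:system},
with uniqueness supplied by Theorem~\ref{thm:main}.
\end{proof}

\section{The second coupled system: instantons}\label{sec:instantons}

\subsection{The correction and its energy identity}

Since $d\psi=0$, the operator $\PP$ is formally self-adjoint, and the Bianchi
identity gives $d_A^*\chi=0$. Applying $*d_A$ to \eqref{eq:algebra} with
$\beta=F_A$ gives $d_A^*F_A=*(F_A\wedge d\varphi)+\PP\chi$. So \eqref{eq:YM}
is the case $s=1$ of
\begin{equation}\label{eq:YMs}
 \dot A=-s\PP\chi+\UU.
\end{equation}

The operator $\DD$ is formally self-adjoint. It is elliptic, because its
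symbol squares to $|\xi|^2$. Near an acyclic instanton, a Neumann series
inverts $\DD:C^{1,\alpha}\to C^{0,\alpha}$ uniformly for $(A,\psi)$ in a small
$C^{1,\alpha}$ ball. On that ball, Schauder estimates bound
$\DD^{-1}:C^{k-1,\alpha}\to C^{k,\alpha}$ in terms of the $C^{k,\alpha}$ norms
of $A$ and $\psi$. Inversion of operators is smooth, so for each $k\geq1$ the
map
\begin{equation}\label{eq:Umap}
 C^{k,\alpha}\times C^{k,\alpha}\times C^{k-1,\alpha}\ni(A,\psi,Q)
 \longmapsto w:=(f,\UU)\in C^{k,\alpha}
\end{equation}
is smooth there, with derivatives bounded on bounded sets. It is linear in
$Q$.

\begin{lemma}\label{lem:energy}
(a) Solutions of \eqref{eq:YM} preserve the condition $\chi=0$. So do
solutions of $\dot A=\UU$ which are $C^1$ paths in $C^{2,\alpha}$.

(b) A solution of \eqref{eq:YM} is determined by its initial value.
\end{lemma}

\begin{proof}
We work on a compact time interval. Since $\PP\UU+*(F_A\wedge Q)=-d_Af$,
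equation \eqref{eq:YMs} gives
\begin{equation}\label{eq:defect}
 \dot\chi=(\partial_t*)(*\chi)-s\PP^2\chi-d_Af.
\end{equation}
Pair this with $\chi$ and use $d_A^*\chi=0$. For $s=0,1$ we get
$\frac d{dt}\|\chi\|_{L^2}^2\leq K\|\chi\|_{L^2}^2$, which proves (a).

For (b), write two solutions as $A_\pm=B\pm\frac12v$. Then
$F_{A_+}-F_{A_-}=d_Bv$, and so
\begin{align*}
 \PP_+\chi_+-\PP_-\chi_-&=\PP_B^2v
   +\tfrac12*\bigl([v\wedge(\chi_++\chi_-)]\wedge\psi\bigr),\\
 \DD_+(w_+-w_-)&=-(\DD_+-\DD_-)w_--\bigl(0,*(d_Bv\wedge Q)\bigr).
\end{align*}
The operator $\DD_+-\DD_-$ is algebraic and linear in $v$. So the second right
side has $H^{-1}$ norm at most $K\|v\|_{L^2}$. By duality $\DD_+^{-1}$ maps
$H^{-1}$ to $L^2$, whence $\|\UU_+-\UU_-\|_{L^2}\leq K\|v\|_{L^2}$. For
constant $\psi$ this last bound is trivial. Since $\PP_B^2\geq0$, we obtain
$\frac d{dt}\|v\|_{L^2}^2\leq K\|v\|_{L^2}^2$.
\end{proof}

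\subsection{Existence for the connection equation}

\begin{proof}[Proof of Theorem~\ref{thm:transport}]
By \eqref{eq:Umap}, $\dot A=\UU$ is a smooth ordinary differential equation in
$C^{2,\alpha}$. Let $A=A_0+a$ be its solution on a short interval, on which
$(A_t,\psi_t)$ and $(A_0,\psi_t)$ stay in the ball used for \eqref{eq:Umap}.
By Lemma~\ref{lem:energy}(a), $\chi=0$. So $A$ solves \eqref{eq:YM}.

To prove smoothness, write the equation for $w$ as
\[
 \DD_{A_0,\psi_t}w=-\bigl(0,*(d_{A_0}a\wedge Q)\bigr)+q(a,w),
\]
where $q$ is a pointwise polynomial with smooth coefficients. Suppose that $a$
is a continuous path in $C^{k,\alpha}$. Then so are $w$ and $q(a,w)$.
Inverting $\DD_{A_0,\psi_t}$ gives $\dot a=\Theta_ta+b_t$. Here $b_t$ is
continuous in $C^{k+1,\alpha}$, and $\Theta_t$ is a continuous family of
bounded operators on both $C^{k,\alpha}$ and $C^{k+1,\alpha}$. This linear
equation has a unique solution from $0$ in each of the two spaces. So $a$ is
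continuous in $C^{k+1,\alpha}$. By induction and \eqref{eq:Umap}, $a$ is
smooth in space and time.

Lemma~\ref{lem:energy} gives uniqueness, and gives $\chi=0$ for every solution
from $A_0$. Then \eqref{eq:defect} shows that $d_Af=0$, so $\DD(f,0)=0$ and
$f=0$. The remaining identities follow from $\dot A=\UU$ and the definition of
$\UU$.
\end{proof}

\subsection{Nonlinear stability}

Theorem~\ref{thm:static} is the case of constant $\psi_t$ in the next result.

\begin{proposition}\label{prop:stability}
Let $A_\star$ be an acyclic instanton for a closed positive form $\psi_\star$,
and let $\sigma>0$. There is $\delta>0$ with the following property. Let
$\psi_t$, $t\geq0$, be closed and positive, with each space and time
derivative bounded. Suppose that
\[
 \|\psi_t-\psi_\star\|_{C^2}+\|\dot\psi_t\|_{C^2}+\|\ddot\psi_t\|_{C^1}
 \leq\delta e^{-\sigma t},\qquad \|A_0-A_\star\|_{C^{2,\alpha}}\leq\delta.
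\]
Then \eqref{eq:YM} has a unique global solution from $A_0$, along which $\DD$
is invertible. It converges exponentially to a gauge transform of $A_\star$.
\end{proposition}

\begin{proof}
We use the usual gauge term for Yang--Mills flow \cite[Section 6.3]{DK}. Put
$B=A_\star+a$ and $\zeta=d_\star^*a$, where the subscript $\star$ refers to
$(A_\star,\psi_\star)$. Consider
\begin{equation}\label{eq:fixed}
 \dot a=-\PP_{B,\psi}\chi_{B,\psi}-d_B\zeta+\UU_{B,\psi},\qquad
 a_0=A_0-A_\star.
\end{equation}
The first two terms on the right form a smooth function of the two-jet of $a$
and the one-jet of $\psi$. At $(0,\psi_\star)$ this function vanishes, and its
derivative in $a$ is $-L$, where $L=\PP_\star^2+d_\star d_\star^*$. The
operator $L$ has symbol $|\xi|^2$, and
$\langle La,a\rangle=\|\DD_\star(0,a)\|_{L^2}^2$. By acyclicity, $L\geq2\sigma$
after decreasing $\sigma$.

Write \eqref{eq:fixed} as $\dot a+La=\NN_1(a)+\UU$. By the preceding
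paragraph, $\NN_1$ maps the $\rho$-ball of $\XX^2_\sigma$ to $\XX^0_\sigma$
with Lipschitz constant $O(\rho+\delta)$, and
$\|\NN_1(0)\|_{0,\sigma}=O(\delta)$. For $\UU$ we use the inclusions
\begin{equation}\label{eq:inclusions}
 \XX^{k+1}_0\subset C^{\alpha/2}\bigl([0,\infty);C^{k,\alpha}\bigr)
 \subset\XX^k_0.
\end{equation}
The section $e^{\sigma t}\UU$ is linear in $e^{\sigma t}Q$, which has norm
$O(\delta)$ in $C^{\alpha/2}([0,\infty);C^{0,\alpha})$. So \eqref{eq:Umap} and
\eqref{eq:inclusions} with $k=1$ show that $a\mapsto\UU$ maps the same ball to
$\XX^0_\sigma$, with norm and Lipschitz constant $O(\delta)$. Choose $\rho$
and then $\delta$ small. Lemma~\ref{lem:contraction} with $\mathcal Z=L^2$
gives a solution with $\|a\|_{2,\sigma}=O(\delta)$. In particular
$\DD_{B,\psi}$ stays invertible.

The second-order coefficients in \eqref{eq:fixed} do not depend on $a$ and are
close to those of $-L$. If $a\in\XX^{k+1}_0$, all the other terms lie in
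$\XX^k_0$, by \eqref{eq:Umap} and \eqref{eq:inclusions}. Then
\eqref{eq:schauder} gives $a\in\XX^{k+2}_0$. Hence $a$ is bounded in every
$C^k$, smooth in time by the equation, and exponentially decaying by
interpolation.

Define gauge transformations by $\dot\gamma\gamma^{-1}=\zeta$ and
$\gamma_0=1$. They form the flow of an exponentially decaying vector field on
the compact manifold $P$, so they converge exponentially to a gauge
transformation $\gamma_\infty$. The connection $A=\gamma^*B$ satisfies
$\dot A=\gamma^{-1}(\dot B+d_B\zeta)\gamma$. It therefore solves
\eqref{eq:YM} and converges exponentially to $\gamma_\infty^*A_\star$.
Uniqueness is Lemma~\ref{lem:energy}(b).
\end{proof}

\subsection{Modified Laplacian coflow}

\begin{proof}[Proof of Theorem~\ref{thm:coflow}]
Let $\delta$ be the sum of the two initial norms.
Proposition~\ref{prop:ambient} gives a global coflow converging to
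$\Phi^*\bar\psi$. Lift $\Phi^{-1}$ to an automorphism of $P$ by
$A_\star$-parallel transport along the short geodesic from $x$ to
$\Phi^{-1}(x)$. This automorphism is within $K\delta$ of the identity in
$C^4$.

Pull back $\psi_t$ and $A_0$ by this one automorphism. The equations are
unchanged, and the new data satisfy
\[
 \psi_t\to\bar\psi,\qquad \|\dot\psi_t\|_{C^3}\leq K\delta e^{-\sigma t},
 \qquad \|A_0-A_\star\|_{C^{2,\alpha}}\leq K\delta.
\]
Integration from $t$ to $\infty$ gives
$\|\psi_t-\bar\psi\|_{C^3}\leq K\delta e^{-\sigma t}$. Differentiating
\eqref{eq:coflow} in time gives
$\|\ddot\psi_t\|_{C^1}\leq K\|\dot\psi_t\|_{C^3}$. It also shows that all
space and time derivatives of $\psi$ are bounded, since the spatial ones are.

Proposition~\ref{prop:stability} now applies with $\psi_\star=\bar\psi$.
Undoing the automorphism gives the required solution. Its limit is the image
of $(\bar\psi,A_\star)$ under an automorphism of $P$, and so is a torsion-free
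structure with an acyclic instanton. Uniqueness and preservation follow from
(A) and Lemma~\ref{lem:energy}.
\end{proof}

\section{Further questions}

\noindent\textbf{1. Initial embeddings which are not coassociative.}
The question in \cite{DP} of solving \eqref{eq:system} from such data is not
answered here. We use $i^*\varphi=0$ both to discard tangential motion and to
obtain \eqref{eq:elliptic}.

\medskip\noindent\textbf{2. Weaker initial norms.}
Li and Li \cite{LL} prove stability of the Laplacian flow under $C^0$ small
perturbations. How far can the norm in Theorem~\ref{thm:global} be weakened?
The bound \eqref{eq:speed} would have to be replaced by one which is
integrable at $t=0$ uniformly for such data.

\end{document}
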